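\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[defin]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Erg}{\operatorname{Erg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\N}{\mathbb N}
\newcommand{\tl}{\widetilde}
\newcommand{\bi}{\mathbf i}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting ergodic invariant measures on arbitrary Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number $N(B)$ of ergodic tail invariant probability measures on a Bratteli diagram $B$, with no assumption on its rank or on its incidence matrices. We give a formula for $N(B)$, a test for $N(B)<l$ based on a submultiplicative ergodicity coefficient of order $l$, and a necessary and sufficient condition for $N(B)\ge l$ which requires no telescoping. These results allow countably infinite levels. For diagrams with finite levels, we characterize the equality $N(B)=l$ by a block structure of the incidence matrices. This removes all extra hypotheses from a theorem of Bezuglyi, Karpel and Kwiatkowski. We also prove that their chain subdiagrams describe precisely the compact totally disconnected sets of ergodic measures. Examples show that the block structure may fail without telescoping, and that no criterion of this type can detect countably many ergodic measures, or unique ergodicity when the levels are infinite.
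\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bratteli diagrams came from the classification of AF-algebras \cite{Bra72} and are now a common language for zero-dimensional dynamics. Diagrams with finite levels, called \emph{standard}, model minimal Cantor systems \cite{HPS92}. Diagrams with countably infinite levels, called \emph{generalized}, model aperiodic Borel automorphisms \cite{BDK06}. In both cases the invariant measures of the system become tail invariant measures on the path space. The number of ergodic probability measures is a basic invariant, and it classifies nonsmooth aperiodic hyperfinite Borel equivalence relations \cite{DJK94}. We denote it by $N(B)$, and our problem is to read it from the stochastic incidence matrices $F_n$ of $B$.

Stationary and finite rank diagrams were studied in \cite{BKMS10,BKMS13,ABKK17} and more recently in \cite{FT25}. The closest work to ours is the paper of Bezuglyi, Karpel and Kwiatkowski \cite{BKK19}. Besides a criterion of unique ergodicity, it has two main results. Theorem 4.9 of \cite{BKK19} finds, after telescoping, a block structure in a diagram with exactly $l$ ergodic measures. It assumes that the rank is finite, that the matrices are nonsingular, and that they have ``regularly vanishing blocks''. Theorem 5.4 of \cite{BKK19} allows any rank and gives sufficient conditions for the ergodic measures to be indexed by chains of blocks. For generalized diagrams, determining $N(B)$ and the supports of the ergodic measures is Problem (2) in \cite[Section 9]{BJKS}. Work in this direction includes the inverse limit method \cite{BKKW24}, criteria for the finiteness of a measure extension \cite{BJKRS26}, and sufficient conditions for $N(B)=0$ \cite{BB26}.

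Our first result, Theorem \ref{thm:formula}, states that for every standard diagram
\begin{equation}\label{eq:intro}
N(B)=\lim_{n\to\infty}\ \lim_{m\to\infty}\ \sum_{w\in V_n}\ \max_{v\in V_m}\ (F_{m-1}\cdots F_n)_{vw}.
\end{equation}
The same expression counts the ergodic measures carried by a subdiagram, and this gives $N(B)$ for generalized diagrams. Next, we show that the coefficient
\[
\tau_l(F)=\sup_{v_1,\dots,v_l}\Big(\sum_w\max_{j}f_{v_jw}-l+1\Big)_+
\]
is submultiplicative. It follows that $\sum_n(1-\tau_l(F_n))=\infty$ implies $N(B)<l$. For standard diagrams the converse holds after telescoping (Theorem \ref{thm:tau}). Theorem \ref{thm:gamma} is a version of this test which uses only the integer incidence matrices.

Our main structural results are Theorems \ref{main1}, \ref{main2} and \ref{main3}. Theorem \ref{main1} removes all three hypotheses from \cite[Theorem 4.9]{BKK19} and turns it into an equivalence. Theorem \ref{main2} supplies the converse of \cite[Theorem 5.4]{BKK19}: a set of ergodic measures is described by chains, after telescoping, if and only if it is compact and totally disconnected. Theorem \ref{main3} dispenses with telescoping as well. For any diagram, $N(B)\ge l$ if and only if there are $l$ sequences of probability vectors with disjoint finite supports such that
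\[
\sum_n\big\|p_j^{(n+1)}F_n-p_j^{(n)}\big\|_1<\infty,\qquad j=1,\dots,l.
\]
Moreover, every ergodic measure is extended from a simple uniquely ergodic subdiagram of the given diagram (Theorem \ref{thm:support}). Together these results answer the above problem of \cite{BJKS} for probability measures. Infinite measures are not considered here.

One might hope for more: the block structure without telescoping, or a similar criterion for $N(B)=\aleph_0$ and for generalized diagrams. Example \ref{ex:tel} and Theorem \ref{thm:complexity} show that each of these is impossible.

Several ideas come from Markov chain theory. The coefficient $\tau_2$ is Dobrushin's \cite{Dob56}, and the case $l=2$ of our two tests goes back to Hajnal \cite{Haj58,Haj76}. The sum of the column maxima of a stochastic matrix is known in information theory through maximal leakage; see \cite{MS23}, where its monotonicity under products is recorded. Its terms serve as upper bounds for measures of towers in \cite{BB26}. When the number of states is bounded, the decomposition-separation theorem of Blackwell, Cohn and Sonin \cite{Bla45,Son08} splits a nonhomogeneous chain into ``jets'' with finite total flow between them; see also \cite{BMSM14}. Theorem \ref{main3} is a counterpart of that theorem with no bound on the number of states. Finally, we use Vershik's ergodic method throughout, and Theorem \ref{main2} is close in spirit to his results relating Bauer simplices to concentration of measures \cite{Ver14}.

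The paper is organized as follows. Section \ref{s2} fixes notation and lists the known facts that we need. Section \ref{s3} contains formula \eqref{eq:intro} and the two tests. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{s4}, and the results without telescoping in Section \ref{s5}. Section \ref{s6} is devoted to examples and to the negative results.

\section{Basics on Bratteli diagrams and invariant measures}\label{s2}

\subsection{Main definitions and notation}

\begin{defin}
A \emph{Bratteli diagram} $B$ is a graph whose vertices are divided into finite or countable levels $V_0=\{v_0\},V_1,V_2,\dots$ and whose edges go from $V_n$ to $V_{n+1}$. Every vertex emits an edge, and every vertex other than $v_0$ receives a finite positive number of edges. We call $B$ \emph{standard} if all levels are finite. A standard diagram has \emph{finite rank} if $\sup_n|V_n|<\infty$. It is \emph{simple} if for every $n$ there is $m$ such that each vertex of $V_n$ is joined by a path to each vertex of $V_m$.
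\end{defin}

The generalized diagrams of \cite{BDK06,BJKS} fit this definition after a root is joined by one edge to each vertex of the top level. Unless we say ``standard'', the levels may be infinite.

Let $X_B$ be the space of infinite paths from $v_0$. For $x\in X_B$, we write $x_n$ for the \emph{vertex} of $x$ in $V_n$. Two paths are tail equivalent if their edges eventually coincide. Let $\mathcal M_1(B)$ be the set of tail invariant Borel probability measures and $\Erg(B)$ the set of ergodic ones. We put $N(B)=|\Erg(B)|$; in numerical formulas any infinite value is read as $\infty$.

The incidence matrix $\tl F_n=(\tl f^{(n)}_{vw})$ counts the edges from $w\in V_n$ to $v\in V_{n+1}$, and the height $h_v$ is the number of paths from $v_0$ to $v$. The stochastic incidence matrix $F_n$ has entries $f^{(n)}_{vw}=\tl f^{(n)}_{vw}h_w/h_v$ and rows $f_v^{(n)}$. For $m\ge n\ge1$ set
\[
G_{m,n}=F_{m-1}\cdots F_n,
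\]
and denote the rows of this matrix by $g_v^{(m,n)}$, $v\in V_m$. The \emph{telescoping} of $B$ to levels $n_1<n_2<\cdots$ has stochastic matrices $G_{n_{k+1},n_k}$ and the same invariant measures.

Vectors are rows unless stated otherwise, $\|\cdot\|$ is the $\ell^1$-norm, and $p(A)=\sum_{w\in A}p(w)$. The operations $\max$, $\wedge$ and $(\cdot)_+$ act coordinatewise. Right multiplication by a stochastic matrix does not increase the norm.

\subsection{Invariant measures}

For an invariant measure $\mu$ put $q_\mu^{(n)}(w)=\mu\{x:x_n=w\}$, and let $\Delta_\infty^{(n)}=\{q^{(n)}_\mu:\mu\in\mathcal M_1(B)\}$. The maps $\mu\mapsto q^{(n)}_\mu\in\ell^1(V_n)$ generate the weak topology of $\mathcal M_1(B)$, which is Polish. We use five known facts.

\smallskip
\noindent\textbf{(F1)} The map $\mu\mapsto(q_\mu^{(n)})_{n\ge1}$ is a bijection from the finite invariant measures onto the sequences of nonnegative summable vectors with $q^{(n+1)}F_n=q^{(n)}$; see \cite{BKMS10} and \cite[Section 2]{BJKRS26}. Given the part of $x$ beyond level $m$, its initial part is uniformly distributed among the paths to $x_m$. So the vertices $x_m,x_{m-1},\dots,x_1$ form a Markov chain with transition matrices $F_{m-1},\dots,F_1$.

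\smallskip
\noindent\textbf{(F2)} The set $\Erg(B)$ is Borel, distinct ergodic measures are mutually singular, and every $\mu\in\mathcal M_1(B)$ is the barycenter of a unique probability measure on $\Erg(B)$. This is the ergodic decomposition theorem; see \cite{DJK94}.

\smallskip
\noindent\textbf{(F3)} If $\mu$ is ergodic, then $\|g^{(m,n)}_{x_m}-q^{(n)}_\mu\|\to0$ as $m\to\infty$, for every $n$ and $\mu$-a.e.\ $x$. This is the ergodic method \cite{Ver14}. It follows from the reverse martingale theorem and Scheff\'e's lemma.

\smallskip
\noindent\textbf{(F4)} The number $\|q_\mu^{(n)}-q_\nu^{(n)}\|$ is the variation of $\mu-\nu$ over the cylinders of length $n$, so it increases to the total variation norm of $\mu-\nu$. Hence $\mu\perp\nu$ if and only if $\|q_\mu^{(n)}\wedge q^{(n)}_\nu\|\to0$. In particular, $\|\max_jq_{\mu_j}^{(n)}\|\to l$ for distinct ergodic $\mu_1,\dots,\mu_l$.

\smallskip
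\noindent\textbf{(F5)} Let $B$ be standard. By a diagonal argument and (F1), every sequence $v_m\in V_m$ has a subsequence along which $g_{v_m}^{(m,n)}\to q_\nu^{(n)}$ for all $n$ and some $\nu\in\mathcal M_1(B)$. Consequently, $\max_v\dist(g_v^{(m,n)},\Delta^{(n)}_\infty)\to0$ as $m\to\infty$.

\subsection{Subdiagrams}

By a \emph{subdiagram} we mean a sequence $W=(W_n)_{n\ge1}$ of \emph{finite} nonempty sets $W_n\subset V_n$, together with the root and all edges between these vertices. Put
\[
X_W=\{x:x_n\in W_n\text{ for all }n\},\qquad Y_W=\{x:x_n\in W_n\text{ for all large }n\}.
\]
The set $Y_W$ is invariant. We say that $W$ \emph{carries} $\mu$ if $\mu(Y_W)=1$, and we denote by $N(W)$ the number of measures in $\Erg(B)$ carried by $W$. Let $F_n^W$ be the $W_{n+1}\times W_n$ block of $F_n$, and let $G^W_{m,n}=F^W_{m-1}\cdots F_n^W$.

Suppose that every vertex of $W_{n+1}$ receives an edge from $W_n$. Then $Y_W$ is the saturation of $X_W$. Each invariant probability measure $\nu$ on $X_W$ has a unique invariant \emph{extension} $\widehat\nu$ to $Y_W$ \cite{ABKK17,BJKRS26}, and
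\begin{equation}\label{eq:ext}
\widehat\nu(Y_W)=\lim_{m\to\infty}\sum_{v\in W_m}\frac{\nu\{x_m=v\}}{\rho_v}.
\end{equation}
Here $\rho_v$ is the proportion of the paths from $v_0$ to $v$ that stay in $W$. It equals the sum of row $v$ of $G^W_{m,1}$.

\section{A formula and criteria for the number of ergodic measures}\label{s3}

\subsection{The counting formula}

For a finite nonnegative matrix $A=(a_{vw})$ put $\kappa(A)=\sum_w\max_va_{vw}$.

\begin{thm}\label{thm:formula}
Let $B$ be a Bratteli diagram and $W$ a subdiagram. Then
\[
N(W)=\lim_{n\to\infty}\lim_{m\to\infty}\kappa(G^W_{m,n}),
\]
and the inner limit is at most $N(W)$ for every $n$. Moreover, $N(B)=\sup_WN(W)$. If $B$ is standard, then \eqref{eq:intro} holds.
\end{thm}

\begin{proof}
Fix $n$ and $w\in W_n$. The rows of $F_m^W$ have sums at most $1$. So the maximum of column $w$ of $G^W_{m,n}$ decreases with $m$ to a limit $a_n(w)$. For a finite invariant measure $\mu$ define
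\[
p^{(n)}_\mu(w)=\mu\{x:x_n=w,\ x_i\in W_i\text{ for all }i\ge n\}.
\]
We claim that
\begin{equation}\label{eq:a}
a_n(w)=\sup_{\mu\in\Erg(B)}p_\mu^{(n)}(w),
\end{equation}
where the supremum of the empty set is $0$. By (F1), $p_\mu^{(n)}=p_\mu^{(m)}G^W_{m,n}$. Since $\|p_\mu^{(m)}\|\le1$, this gives the inequality ``$\ge$''.

Conversely, let $v_m\in W_m$ be a row at which column $w$ of $G^W_{m,n}$ is maximal. Pass to a subsequence along which row $v_m$ of $G^W_{m,i}$ converges, for each $i\ge n$, to a vector $p^{(i)}$. Then
\[
\|p^{(i)}\|\le1,\qquad p^{(i+1)}F_i^W=p^{(i)},\qquad p^{(n)}(w)=a_n(w).
\]
Extend these vectors by zero to the whole levels, so that $p^{(i+1)}F_i\ge p^{(i)}$. For each $i\ge1$, the vectors $p^{(m)}G_{m,i}$ increase with $m$ to a limit $q^{(i)}$ of norm at most $1$. We have $q^{(i+1)}F_i=q^{(i)}$, and $q^{(i)}\ge p^{(i)}$ for $i\ge n$. By (F1), $(q^{(i)})$ defines an invariant measure $\nu$ of mass at most $1$. For every $m>n$,
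\[
\nu\{x_n=w,\ x_i\in W_i\text{ for }n\le i\le m\}\ge(p^{(m)}G^W_{m,n})(w)=a_n(w).
\]
Thus $p^{(n)}_\nu(w)\ge a_n(w)$, and \eqref{eq:a} follows from (F2).

An ergodic measure not carried by $W$ has $p_\mu^{(n)}=0$. Hence \eqref{eq:a} gives
\[
\lim_{m\to\infty}\kappa(G_{m,n}^W)=\|a_n\|\le N(W).
\]
If $W$ carries distinct ergodic measures $\mu_1,\dots,\mu_l$, then $\|q_{\mu_j}^{(n)}-p_{\mu_j}^{(n)}\|\to0$. By \eqref{eq:a} and (F4), $\liminf_n\|a_n\|\ge l$. This proves the formula.

Given finitely many measures $\mu_j\in\mathcal M_1(B)$, choose finite sets $W_n$ with $q^{(n)}_{\mu_j}(W_n)\ge1-2^{-n}$ for all $j$. By the Borel--Cantelli lemma, $W$ carries all of them. Hence $N(B)=\sup_WN(W)$. For standard $B$, take $W_n=V_n$.
\end{proof}

\subsection{Ergodicity coefficients of higher order}

Let $l\ge2$. For probability vectors $p_1,\dots,p_l$ and a stochastic matrix $F$ with rows $f_v$, put
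\[
t(p_1,\dots,p_l)=\big(\|\max_jp_j\|-l+1\big)_+,\qquad \tau_l(F)=\sup_{v_1,\dots,v_l}t(f_{v_1},\dots,f_{v_l}).
\]
Both numbers lie in $[0,1]$, and $\tau_2(F)=\frac12\sup_{v,v'}\|f_v-f_{v'}\|$. Assigning each column to a row at which the maximum is attained, we get
\begin{equation}\label{eq:part}
1-\tau_l(F)=\min\Big\{1,\ \inf\sum_{j=1}^lf_{v_j}(A_j^c)\Big\}.
\end{equation}
The infimum is over all rows $v_1,\dots,v_l$ and all partitions of the columns into possibly empty sets $A_1,\dots,A_l$.

\begin{lemma}\label{lem:sub}
We have $t(p_1F,\dots,p_lF)\le t(p_1,\dots,p_l)\,\tau_l(F)$. In particular, $\tau_l(F'F)\le\tau_l(F')\tau_l(F)$ for stochastic matrices $F'$ and $F$.
\end{lemma}

\begin{proof}
Let $u=\max_jp_j$ and $t=t(p_1,\dots,p_l)$. If $t=0$, then $\|\max_jp_jF\|\le\|uF\|\le l-1$, and we are done. Let $t>0$, so that $\|u\|=l-1+t$. Put
\[
r_j=u-\max_{i\ne j}p_i\ge0.
\]
Then $\|r_j\|\ge\|u\|-(l-1)=t$. The vector $r_j$ is nonzero only where $p_j$ is the strict maximum. Hence the $r_j$ have disjoint supports, $\sum_jr_j\le u$, and $p_i\le u-\sum_{j\ne i}r_j$ for each $i$.

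Set $b_j=r_j/\|r_j\|$ and $s=u-t\sum_jb_j$. Since $tb_j\le r_j$, we have $s\ge0$ and $p_i\le s+tb_i$. Each $b_iF$ is an average of rows of $F$, so $\|\max_ib_iF\|\le l-1+\tau_l(F)$ by convexity. Therefore
\begin{align*}
\|\max_ip_iF\|&\le\|s\|+t\,\|\max_ib_iF\|\\
&\le(l-1+t-lt)+t\,(l-1+\tau_l(F))=l-1+t\,\tau_l(F).\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:tau}
Let $B$ be a Bratteli diagram and $l\ge2$. If
\begin{equation}\label{eq:tauseries}
\sum_n\big(1-\tau_l(F_n)\big)=\infty,
\end{equation}
then $N(B)<l$. If $B$ is standard, the following are equivalent:
\begin{itemize}
\item[(i)] $N(B)<l$;
\item[(ii)] $\tau_l(G_{m,n})\to0$ as $m\to\infty$, for every $n$;
\item[(iii)] $\tau_l(F_n)\to0$ after a telescoping;
\item[(iv)] \eqref{eq:tauseries} holds after a telescoping.
\end{itemize}
\end{thm}

\begin{proof}
Let $\mu_1,\dots,\mu_l$ be distinct ergodic measures, and put $t_n=t(q^{(n)}_{\mu_1},\dots,q^{(n)}_{\mu_l})$. Then $t_n\to1$ by (F4), and $t_n\le t_{n+1}\tau_l(F_n)$ by Lemma \ref{lem:sub}. Hence $\prod_{i\ge n}\tau_l(F_i)\ge t_n>0$ for large $n$, and the series in \eqref{eq:tauseries} converges. This proves the first assertion and (iv)$\Rightarrow$(i).

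Since $\tau_l(G_{m,n})\le(\kappa(G_{m,n})-l+1)_+$, Theorem \ref{thm:formula} gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.
\end{proof}

For $l=2$, the equivalence of (i) and (iii) is \cite[Theorem 3.1]{BKK19}. The next statement contains both \cite[Corollary 5.2]{BKK19} and the bound of $N(B)$ by the rank.

\begin{corol}
Let $l\ge1$, and let $S_n\subset V_n$ satisfy $|S_n|\le l$. If $\sum_n\inf_vf_v^{(n)}(S_n)=\infty$, then $N(B)\le l$.
\end{corol}

\begin{proof}
In a partition of $V_n$ into $l+1$ sets, one of the sets misses $S_n$. By \eqref{eq:part}, $1-\tau_{l+1}(F_n)\ge\inf_vf^{(n)}_v(S_n)$.
\end{proof}

\subsection{A criterion in terms of the integer matrices}

The matrices $F_n$ involve the heights, which are often hard to compute. The following coefficient avoids them. For a nonnegative $l\times l$ matrix $M=(m_{ij})$ with positive diagonal put
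\[
\gamma(M)=\max_{\sigma\ne\mathrm{id}}\Big(\prod_{i=1}^l\frac{m_{i\sigma(i)}}{m_{ii}}\Big)^{1/|\sigma|},
\]
where $\sigma$ is a permutation and $|\sigma|$ is the number of points it moves. For a nonnegative matrix $A$, consider all $l\times l$ submatrices $M$, with rows and columns in any order, that have positive diagonal. Let $\gamma_l(A)$ be the infimum of $1$ and the numbers $\gamma(M)$. Multiplying rows and columns by positive numbers does not change $\gamma_l$, so $\gamma_l(\tl F_n)=\gamma_l(F_n)$.

\begin{thm}\label{thm:gamma}
Let $B$ be a Bratteli diagram and $l\ge2$. If $\sum_n\gamma_l(\tl F_n)=\infty$, then $N(B)<l$. Conversely, if $B$ is standard and simple and $N(B)<l$, then this series diverges after a telescoping.
\end{thm}

\begin{proof}
For the first assertion it suffices, by Theorem \ref{thm:tau}, to show that
\[
\gamma_l(F)\le2(1-\tau_l(F))\qquad\text{for }F=F_n.
\]
This is clear if $1-\tau_l(F)\ge1/2$. Otherwise take any $\delta$ with $1-\tau_l(F)<\delta<1/2$. By \eqref{eq:part}, there are rows $v_j$ and a partition $(A_j)$ with $\sum_jf_{v_j}(A_j^c)\le\delta$. Then $f_{v_j}(A_j)>1/2$, so the rows are distinct.

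Among the finitely many $w\in A_j$ with $f_{v_jw}>0$, let $w_j$ minimize $\sum_{i\ne j}f_{v_iw}/f_{v_jw}$. The minimum is at most $\sum_{i\ne j}f_{v_i}(A_j)/f_{v_j}(A_j)$. Hence the matrix $M$ with entries $m_{ij}=f_{v_iw_j}$ satisfies
\[
\sum_j\sum_{i\ne j}\frac{m_{ij}}{m_{jj}}\le2\sum_if_{v_i}(A_i^c)\le2\delta.
\]
For $\sigma\ne\mathrm{id}$, the product in the definition of $\gamma(M)$ equals the product of $m_{i\sigma(i)}/m_{\sigma(i)\sigma(i)}$ over the moved points $i$. The inequality of arithmetic and geometric means gives $\gamma(M)\le\delta$. So $\gamma_l(F)\le1-\tau_l(F)$ in this case.

For the converse, fix $n$. Since $B$ is simple, the entries of $G_{m,n}$ are bounded below by a positive constant for all large $m$. The linear span of $\Delta_\infty^{(n)}$ has dimension less than $l$. So, by (F5), all $l\times l$ minors of $G_{m,n}$ tend to zero uniformly. For large $m$, every $l\times l$ submatrix $M$ therefore satisfies $|\det M|\le\frac12\prod_im_{ii}$. Expanding the determinant, we find $\sigma\ne\mathrm{id}$ with $\prod_im_{i\sigma(i)}/m_{ii}\ge1/(2\cdot l!)$. Thus $\gamma_l(G_{m,n})\ge1/(2\cdot l!)$ for large $m$, and any sufficiently sparse telescoping works.
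\end{proof}

For $l=2$ and positive matrices, $\gamma_2$ is the square root of the least cross-ratio of the entries. We then recover Hajnal's test \cite{Haj76}; compare \cite{BKMS13}.

\section{Ergodic invariant measures for diagrams of arbitrary rank}\label{s4}

\subsection{Chain systems}

The following definition is adapted from \cite[Section 5.2]{BKK19}.

\begin{defin}\label{def:chain}
Suppose we are given nonempty finite sets $L_n$, surjections $\pi:L_{n+1}\to L_n$, and pairwise disjoint nonempty finite sets $V_{n,i}\subset V_n$, $i\in L_n$. Let $V_{n,0}$ be the rest of $V_n$, and put
\begin{align*}
c_n&=\max_{j\in L_{n+1}}\ \max_{v\in V_{n+1,j}}f_v^{(n)}\big(V_n\setminus V_{n,\pi(j)}\big),\\
d_n&=\max_{j\in L_{n+1}}\ \max_{v,v'\in V_{n+1,j}}\big\|f_v^{(n)}-f^{(n)}_{v'}\big\|,\\
e_n&=\sup_{v\in V_{n+1}}f_v^{(n)}(V_{n,0}).
\end{align*}
These data form a \emph{chain system} if $\sum_nc_n<\infty$ and $d_n\to0$. The system is \emph{complete} if also $e_n\to0$. A \emph{chain} is a sequence $\bi=(i_n)$ with $i_n\in L_n$ and $\pi(i_{n+1})=i_n$. It defines the subdiagram $W^{\bi}=(V_{n,i_n})$. The chains form a compact totally disconnected space $\mathcal L$.
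\end{defin}

The three conditions correspond to (c1), (d1) and (e1.1) of \cite{BKK19}, the last one taken uniformly in $v$. Condition (e1.2) of that paper is not needed. Discarding finitely many levels, one can always assume that $c_n<1$ for all $n$.

The first proposition extends \cite[Theorem 5.4]{BKK19} to infinite levels and identifies the topology on the resulting set of measures.

\begin{prop}\label{prop:suff}
Let $B$ have a chain system.
\begin{itemize}
\item[(1)] Each $W^{\bi}$ carries exactly one measure $\mu_{\bi}\in\mathcal M_1(B)$, and it is ergodic. The map $\bi\mapsto\mu_{\bi}$ is a homeomorphism of $\mathcal L$ onto its image.
\item[(2)] If all $c_n<1$, then $W^{\bi}$ is uniquely ergodic, and $\mu_{\bi}$ is the normalized extension of its measure.
\item[(3)] If the system is complete, then $\Erg(B)=\{\mu_{\bi}:\bi\in\mathcal L\}$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $W=W^{\bi}$ and $C_n=\sum_{s\ge n}c_s$. Every row sum of $G^W_{m,n}$ is at least $\prod_{s\ge n}(1-c_s)\ge1-C_n$. Hence $N(W)\ge1$ by Theorem \ref{thm:formula}.

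Let $\mu\in\mathcal M_1(B)$ be carried by $W$. Then $q_\mu^{(m)}(W_m)\to1$, so $q^{(n)}_\mu(W_n)\ge1-C_n$. Since $q^{(n)}_\mu=\sum_uq_\mu^{(n+1)}(u)f_u^{(n)}$, we obtain
\begin{equation}\label{eq:close}
\big\|q_\mu^{(n)}-f_v^{(n)}\big\|\le\delta_n:=d_n+2C_{n+1}\qquad\text{for all }v\in W_{n+1}.
\end{equation}
As $\delta_n\to0$, (F4) shows that there is only one such measure.

If two chains agree at level $n+1$, then by \eqref{eq:close} the vectors of their measures differ by at most $2\delta_n$ at level $n$, and hence at all earlier levels. So the map $\bi\mapsto\mu_{\bi}$ is continuous. It is injective because the sets $Y_{W^{\bi}}$ are disjoint, and $\mathcal L$ is compact.

(2) In \eqref{eq:ext} we have $\rho_v\ge\prod_n(1-c_n)>0$. Thus every invariant probability measure on $X_W$ has a finite extension. By (1), this extension is a multiple of $\mu_{\bi}$.

(3) Let $\mu\in\Erg(B)$. Note that $q_\mu^{(n+1)}(V_{n+1,0})\le e_{n+1}$. Define a probability measure $\lambda_n$ on $\mathcal L$ as follows. For each $j\in L_{n+1}$, put the mass $q_\mu^{(n+1)}(V_{n+1,j})$ on some chain through $j$, and put the remaining mass on any chain. By \eqref{eq:close},
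\[
\Big\|q_\mu^{(s)}-\int q^{(s)}_{\mu_{\bi}}\,d\lambda_n(\bi)\Big\|\le\delta_n+2e_{n+1}
\]
for $s=n$, and hence for all $s\le n$. If $\lambda$ is a weak limit point of $(\lambda_n)$, then $\mu=\int\mu_{\bi}\,d\lambda(\bi)$. By the uniqueness in (F2), $\mu$ is one of the measures $\mu_{\bi}$.
\end{proof}

The converse rests on the observation that the convergence in the ergodic method is uniform, in the mean, on compact sets of ergodic measures.

\begin{prop}\label{prop:nec}
Let $K\subset\Erg(B)$ be nonempty, compact and totally disconnected. Then some telescoping of $B$ has a chain system with all $c_n<1$ and $\{\mu_{\bi}:\bi\in\mathcal L\}=K$. If $K$ is finite, one can take $L_n=K$ and $\pi=\mathrm{id}$. If $B$ is standard and $K=\Erg(B)$, the system can be chosen complete.
\end{prop}

\begin{proof}
Consider the functions
\[
\eta_{m,n}(\mu)=\sum_{v\in V_m}q_\mu^{(m)}(v)\,\big\|g_v^{(m,n)}-q_\mu^{(n)}\big\|.
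\]
They are continuous in $\mu$. They decrease in $m$ by convexity of the norm, and they tend to $0$ on $\Erg(B)$ by (F3). By Dini's theorem, $\eta_{m,n}\to0$ uniformly on $K$ as $m\to\infty$.

We construct levels $1=n_0<n_1<\cdots$ and successively finer partitions $\mathcal P_k$ of $K$ into nonempty clopen sets, starting with $\mathcal P_0=\{K\}$. For $k\ge1$ we also construct pairwise disjoint finite sets $U_{k,P}\subset V_{n_k}$, $P\in\mathcal P_k$, such that
\begin{align}
q_\mu^{(n_k)}(U_{k,P})&\ge1-\eps_k&&\text{for }\mu\in P,\label{eq:A}\\
\big\|g_v^{(n_k,n_{k-1})}-q_\mu^{(n_{k-1})}\big\|&\le\eps_k&&\text{for }\mu\in P,\ v\in U_{k,P}.\label{eq:B}
\end{align}
Here $\eps_k\in(0,2^{-k-1}]$ may be chosen freely at the start of step $k$.

At step $k$, let $\mathcal P_k$ refine $\mathcal P_{k-1}$ so that $q_\mu^{(n_{k-1})}$ varies by at most $\eps_k/2$ on each atom. If $K$ is finite, take the partition into points. For distinct atoms $P$ and $P'$, the compact sets $\{(\mu,\nu)\in P\times P':q_\mu^{(r)}=q_\nu^{(r)}\}$ decrease with $r$ and have empty intersection. So there is $r\ge n_{k-1}$ for which the compact sets $Q_P=\{q^{(r)}_\mu:\mu\in P\}$ are pairwise disjoint. Choose $0<\delta\le\eps_k/2$ so that their $\delta$-neighborhoods are disjoint. Then choose $n_k>r$ with $\eta_{n_k,r}\le\delta\eps_k/2$ on $K$, and put
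\[
U'_P=\{v\in V_{n_k}:\dist(g_v^{(n_k,r)},Q_P)<\delta\}.
\]
These sets are disjoint. By Markov's inequality, $q_\mu^{(n_k)}(U'_P)\ge1-\eps_k/2$ for $\mu\in P$. The set $\{q_\mu^{(n_k)}:\mu\in P\}$ is compact in $\ell^1$, so a finite subset $U_{k,P}\subset U'_P$ satisfies \eqref{eq:A}. Multiplying by $G_{r,n_{k-1}}$, we see that the left side of \eqref{eq:B} is at most $\delta+\eps_k/2\le\eps_k$. This completes step $k$.

Telescope $B$ to the levels $n_1,n_2,\dots$, take $L_k=\mathcal P_k$ with the blocks $U_{k,P}$, and let $\pi$ be given by inclusion. By \eqref{eq:A} and \eqref{eq:B},
\[
c_k\le\eps_k+\eps_{k+1}<2^{-k},\qquad d_k\le2\eps_{k+1}.
\]
A chain $\bi$ is a nested sequence of atoms, so its intersection is nonempty. By \eqref{eq:A} and the Borel--Cantelli lemma, every $\mu$ in this intersection is carried by $W^{\bi}$, and hence equals $\mu_{\bi}$. Every point of $K$ lies in such an intersection. Thus $\{\mu_{\bi}:\bi\in\mathcal L\}=K$.

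Finally, let $B$ be standard and $K=\Erg(B)$. By \eqref{eq:A} and (F2), every vector of $\Delta_\infty^{(n_k)}$ gives mass at most $\eps_k$ to the complement of $\bigcup_PU_{k,P}$. By (F5), we may take $n_{k+1}$ so large that every row of $G_{n_{k+1},n_k}$ is within $\eps_{k+1}$ of $\Delta_\infty^{(n_k)}$. Then $e_k\le\eps_k+\eps_{k+1}$.
\end{proof}

\subsection{The main theorem I}

The conditions below are labeled as in \cite[Theorem 4.9]{BKK19}, except for the additional condition (e).

\begin{thm}\label{main1}
Let $B$ be any standard Bratteli diagram and $l\ge1$. Then $N(B)=l$ if and only if, after telescoping, there are partitions $V_n=V_{n,0}\sqcup V_{n,1}\sqcup\dots\sqcup V_{n,l}$ such that, for $j=1,\dots,l$,
\begin{itemize}
\item[(a)] $V_{n,j}\ne\emptyset$;
\item[(c)] $\sum_n\big(1-\min_{v\in V_{n+1,j}}f_v^{(n)}(V_{n,j})\big)<\infty$;
\item[(d)] $\max_{v,v'\in V_{n+1,j}}\|f_v^{(n)}-f_{v'}^{(n)}\|\to0$;
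\item[(e)] $\max_{v\in V_{n+1}}f_v^{(n)}(V_{n,0})\to0$.
\end{itemize}
In this case, after finitely many levels are discarded, the subdiagrams $(V_{n,j})_n$, $1\le j\le l$, are uniquely ergodic, and the normalized extensions of their measures are all the ergodic measures of $B$.

If $B$ has finite rank and $N(B)=l$, one can arrange in addition that
\begin{itemize}
\item[(b)] $|V_{n,j}|$ does not depend on $n$, for $j=0,\dots,l$;
\item[(e1)] for $w\in V_{n,0}$, the $l$-dimensional volume of the simplex with vertices $g_w^{(n,1)}$ and $|V_{n,j}|^{-1}\sum_{v\in V_{n,j}}g_v^{(n,1)}$, $1\le j\le l$, tends to $0$;
\item[(e2)] there is $C>0$ such that $f_v^{(n)}(V_{n,j})<1-C$ for all large $n$, all $v\in V_{n+1,0}$ and $1\le j\le l$.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (a), (c), (d) and (e) say that the partitions form a complete chain system with $L_n=\{1,\dots,l\}$ and $\pi=\mathrm{id}$. So the equivalence and the description of the measures follow from Propositions \ref{prop:suff} and \ref{prop:nec}.

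Now let $B$ have finite rank and ergodic measures $\mu_1,\dots,\mu_l$. After telescoping, we may identify all levels with one finite set $V$. By (F5), there is a sequence of levels $m$ along which $g_v^{(m,n)}\to q^{(n)}_{\nu_v}$ for all $v\in V$ and all $n$. Write $\nu_v=\sum_j\alpha_{vj}\mu_j$. Put $V^j=\{v:\nu_v=\mu_j\}$, and let $V^0$ be the rest of $V$. By (F3), for $\mu_j$-a.e.\ $x$ we have $x_m\in V^j$ for all large $m$ in our sequence. So $q_{\mu_j}^{(m)}(V^j)\to1$ along it.

Telescope to a subsequence so sparse that, in the new diagram,
\[
q_{\mu_j}^{(n)}(V^j)\ge1-2^{-n},\qquad\big\|f_v^{(n)}-q_{\nu_v}^{(n)}\big\|\le2^{-n}.
\]
Take $V_{n,j}=V^j$. Then (a), (b) and (d) hold. Moreover,
\[
|f_v^{(n)}(V^j)-\alpha_{vj}|\le2^{1-n}\quad(1\le j\le l),\qquad f_v^{(n)}(V^0)\le2^{1-n}.
\]
This gives (c) and (e). It also gives (e2), because $\alpha_{vj}<1$ for $v\in V^0$. Finally, by (F5) all vertices of the simplex in (e1) approach $\Delta_\infty^{(1)}$, which has dimension at most $l-1$. This proves (e1).
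\end{proof}

\subsection{The main theorem II}

\begin{thm}\label{main2}
Let $B$ be a Bratteli diagram.
\begin{itemize}
\item[(1)] A nonempty set $K\subset\Erg(B)$ is the set of measures of a chain system on some telescoping of $B$ if and only if $K$ is compact and totally disconnected.
\item[(2)] If $B$ is standard, some telescoping of $B$ has a complete chain system if and only if $\Erg(B)$ is compact and totally disconnected.
\item[(3)] The set $\Erg(B)$ is uncountable if and only if some telescoping of $B$ has a chain system for which $\mathcal L$ is a Cantor set. In this case $N(B)=2^{\aleph_0}$.
\end{itemize}
\end{thm}

\begin{proof}
Statements (1) and (2) combine Propositions \ref{prop:suff} and \ref{prop:nec}. Statement (3) follows from (1), since an uncountable Borel subset of a Polish space contains a Cantor set \cite[Theorem 13.6]{Kec95}.
\end{proof}

\section{Results without telescoping}\label{s5}

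\subsection{The main theorem III}

Condition (c) may fail for the original matrices (Example \ref{ex:tel}). It becomes true for every diagram once the worst vertex of a block is replaced by a weighted average.

\begin{thm}\label{main3}
Let $B$ be any Bratteli diagram and $l\ge1$. Then $N(B)\ge l$ if and only if, for all large $n$, there are probability vectors $p_1^{(n)},\dots,p_l^{(n)}$ on $V_n$ with pairwise disjoint finite supports such that
\begin{equation}\label{eq:flow}
\sum_n\big\|p_j^{(n+1)}F_n-p_j^{(n)}\big\|<\infty,\qquad j=1,\dots,l.
\end{equation}
Thus $N(B)=l$ if and only if there are $l$ such sequences but not $l+1$.
\end{thm}

\begin{proof}
Assume \eqref{eq:flow}. For fixed $n$, the sequence $p_j^{(m)}G_{m,n}$ is Cauchy in $\ell^1$. Its limit $q_j^{(n)}$ is a probability vector, and $q_j^{(n+1)}F_n=q_j^{(n)}$. So these vectors define a measure $\mu_j\in\mathcal M_1(B)$. The distance $\|q_j^{(n)}-p_j^{(n)}\|$ is bounded by a tail of the series \eqref{eq:flow}. Hence $\|q_i^{(n)}-q_j^{(n)}\|\to2$ for $i\ne j$. By (F4), the measures $\mu_j$ are mutually singular, and so linearly independent. By (F2), $N(B)\ge l$.

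Conversely, let $\mu_1,\dots,\mu_l$ be distinct ergodic measures. Put
\[
s_j^{(n)}=\Big(q^{(n)}_{\mu_j}-\sum_{i\ne j}q_{\mu_i}^{(n)}\Big)_+.
\]
For fixed $n$, these vectors have disjoint supports. The vectors inside the brackets satisfy $z^{(n+1)}F_n=z^{(n)}$, and $F_n$ is nonnegative. Therefore
\[
s_j^{(n+1)}F_n\ge s_j^{(n)}.
\]
Fix $j$. The numbers $\sigma_n=\|s_j^{(n)}\|$ are thus nondecreasing. They tend to $1$ by (F4), since
\[
1\ge\sigma_n\ge1-\sum_{i\ne j}\big\|q_{\mu_i}^{(n)}\wedge q_{\mu_j}^{(n)}\big\|.
\]
When $\sigma_n\ge1/2$, set $p_j^{(n)}=s_j^{(n)}/\sigma_n$. The probability vectors $p_j^{(n+1)}F_n$ and $p_j^{(n)}$ both dominate $s_j^{(n)}/\sigma_{n+1}$. Hence
\[
\big\|p_j^{(n+1)}F_n-p_j^{(n)}\big\|\le2\Big(1-\frac{\sigma_n}{\sigma_{n+1}}\Big)\le4(\sigma_{n+1}-\sigma_n),
\]
which is summable. Finally, replace $p_j^{(n)}$ by a probability vector within distance $2^{-n}$ whose support is a finite subset of the original one. This preserves \eqref{eq:flow}.
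\end{proof}

For $l=1$, this is a necessary and sufficient condition for a generalized diagram to have an invariant probability measure. For any $l$, if $W_{n,j}$ denotes the support of $p_j^{(n)}$, then \eqref{eq:flow} implies the weighted form of (c):
\[
\sum_n\sum_{v\in W_{n+1,j}}p_j^{(n+1)}(v)\,f_v^{(n)}(V_n\setminus W_{n,j})<\infty.
\]

\subsection{Supports of ergodic measures}

The next result is known for finite rank diagrams after telescoping \cite[Theorem 3.3]{BKMS13}.

\begin{thm}\label{thm:support}
Let $B$ be any Bratteli diagram. To each $\mu\in\Erg(B)$ one can assign a simple uniquely ergodic subdiagram $W^\mu$ of $B$, with finite levels, such that $\mu$ is the normalized extension of its measure. If $\mu\ne\nu$, then $W_n^\mu\cap W_n^\nu=\emptyset$ for all large $n$.
\end{thm}

\begin{proof}
By (F3), there are $m_1<m_2<\cdots$ with $m_i\ge i$ such that, on a set of paths of positive measure,
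\[
\big\|g_{x_m}^{(m,i)}-q_\mu^{(i)}\big\|\le1/i\qquad\text{for all }i\text{ and all }m\ge m_i.
\]
Among the vertices visited by these paths, choose finite sets $U_m\subset V_m$ with $\mu(X_U)>0$. Delete the vertices that lie on no path of $X_U$. For every $n$ we have
\[
\max_{v\in U_m}\big\|g_v^{(m,n)}-q_\mu^{(n)}\big\|\to0\qquad(m\to\infty).
\]
Hence the sets $U_m$ built for two different measures are disjoint for all large $m$.

Now $U$ is a standard diagram, and the normalized restriction $\mu'$ of $\mu$ to $X_U$ is an ergodic measure on it. Apply the construction of Proposition \ref{prop:nec} to this diagram and $K=\{\mu'\}$. At step $k$, delete from $U_{k,K}$ the vertices of measure zero, and then choose $\eps_{k+1}$ smaller than all $q_{\mu'}^{(n_k)}(w)$, $w\in U_{k,K}$. By \eqref{eq:B}, every vertex of $U_{k,K}$ is joined inside $U$ to every vertex of $U_{k+1,K}$.

Let $W^\mu$ equal $U_{k,K}$ at level $n_k$ and $U_m$ at every other level $m$, and again delete the vertices that lie on no infinite path. This subdiagram is simple. It has the same path space as the chain subdiagram of the telescoped diagram. By Proposition \ref{prop:suff}(2), it is uniquely ergodic and its path space has positive measure. Since $\mu$ is ergodic, it is the normalized extension of its restriction to this path space.
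\end{proof}

\section{Examples}\label{s6}

\subsection{Diagrams of finite rank}

\begin{example}
Let $k\ge2$. Let $\tl F_n$ be the $k\times k$ matrix with positive integers $a_{n,1},\dots,a_{n,k}$ on the diagonal, ones at the positions $(i,i+1)$ modulo $k$, and zeros elsewhere. Only two permutations give a nonzero product of entries, so $\gamma_k(\tl F_n)=(a_{n,1}\cdots a_{n,k})^{-1/k}$. Without computing any heights, we conclude from Theorem \ref{thm:gamma} that
\[
\sum_n(a_{n,1}\cdots a_{n,k})^{-1/k}=\infty\quad\Longrightarrow\quad N(B)<k.
\]
For $k\ge3$ the classical test gives nothing, because $\gamma_2(\tl F_n)=0$.

The exponent $1/k$ cannot be decreased. Indeed, suppose that $a_{n,i}=a_n$ and that the heights at level $1$ are equal. If $\sum_n1/a_n<\infty$, then the single vertices satisfy the conditions of Theorem \ref{main1}, and $N(B)=k$.
\end{example}

\begin{example}[Telescoping cannot be omitted from Theorem \ref{main1}]\label{ex:tel}
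Let $E_{uv}$ be obtained from the $3\times3$ identity matrix by replacing row $u$ with the average of rows $u$ and $v$. Let the sequence $F_1,F_2,\dots$ consist of the blocks
\[
\underbrace{E_{21},\dots,E_{21}}_{s},\ E_{12},\ \underbrace{E_{23},\dots,E_{23}}_{s},\ E_{32},\qquad s=1,2,\dots
\]
These are the stochastic matrices of the diagram with $\tl F_n=2F_n$ and equal heights at level $1$. They are nonsingular. The product over two consecutive blocks is positive, so the diagram is simple.

We claim that $N(B)=2$. Since $\tau_3(F_n)=1/2$, Theorem \ref{thm:tau} gives $N(B)\le2$. Let $(z_1,z_2,z_3)^T$ be the third column of $G_{m,1}$, which equals $(0,0,1)^T$ for $m=1$. Each step preserves the order $z_1\le z_2\le z_3$, and the steps $E_{21}$, $E_{23}$ change neither $z_1$ nor $z_3$. When $E_{12}$ is applied in block $s$, we have $z_2-z_1\le2^{-s}(z_3-z_1)$. So this step multiplies $z_3-z_1$ by at least $1-2^{-s-1}$, and the same holds for $E_{32}$. Hence
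\[
\tau_2(G_{m,1})\ge z_3-z_1\ge\prod_{s\ge1}(1-2^{-s-1})^2>0,
\]
and $N(B)\ge2$ by Theorem \ref{thm:tau}.

Suppose that nonempty sets $W_n$ satisfy $\max_{v\in W_{n+1}}f_v^{(n)}(V_n\setminus W_n)\to0$. All nonzero entries of $F_n$ are at least $1/2$, so this maximum is eventually zero. Simplicity then forces $W_n=V_n$ for large $n$. Thus no two disjoint sequences of sets satisfy (a) and (c).

If each run of length $s$ is replaced by a single matrix, the sequence becomes periodic and the diagram is uniquely ergodic, although $\tau_2(F_n)=1$ for all $n$. So telescoping cannot be omitted from condition (iv) of Theorem \ref{thm:tau} either.
\end{example}

\subsection{The Pascal diagram}

By de Finetti's theorem, the ergodic measures of the Pascal diagram are the Bernoulli measures, and they form an arc. It is shown in \cite[Proposition 6.2]{BKK19} that the diagram itself does not satisfy the chain conditions of that paper. By Theorem \ref{main2}(2), none of its telescopings has a complete chain system. On the other hand, by Theorem \ref{main2}(1), every Cantor set of Bernoulli measures is the set of measures of a chain system on a suitable telescoping.

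\subsection{Cases in which no criterion of this type exists}

We code diagrams by their incidence matrices, as points of a standard Borel space. Consider a criterion of the form ``there exist a telescoping and sets or vectors satisfying certain Borel conditions'', as in Theorems \ref{main1} and \ref{main3}. Any such criterion defines an analytic set of diagrams.

\begin{thm}\label{thm:complexity}
{\rm(1)} The set of simple standard diagrams with $N(B)=\aleph_0$ is not analytic.

{\rm(2)} For each $l\ge0$, the set of diagrams with infinite levels and $N(B)=l$ is not analytic, and the set of those with $N(B)>l$ is not Borel.
\end{thm}

\begin{proof}
(1) Let $K\subset\{0,1\}^{\N}$ be closed and nonempty, and let $V_n$ be the set of prefixes of length $n$ of its points. Join the root to each vertex of $V_1$ by one edge. Join $v\in V_{n+1}$ to its own prefix in $V_n$ by $4^n$ edges, and to every other vertex of $V_n$ by one edge. The resulting diagram $B_K$ is simple, and its heights are constant on each level. The single vertices form a complete chain system with $c_n\le2^{-n}$ and $d_n=e_n=0$. By Proposition \ref{prop:suff}, $N(B_K)=|K|$.

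The map $K\mapsto B_K$ is Borel. By a theorem of Hurewicz, the family of countable closed sets is not analytic \cite[Theorem 27.5]{Kec95}, while the family of finite sets is Borel. So the family of countably infinite closed sets is not analytic, and (1) follows.

(2) Let $T$ be a tree on $\N$. Put $V_n=\N^n\times\N$ for $n\ge1$, and join the root to each vertex of $V_1$ by one edge. Let $(s,i)\in V_{n+1}$, and let $s'$ be the prefix of $s$ of length $n$. If $s\in T$, the vertex $(s,i)$ receives two edges from $(s',i)$. Otherwise it receives one edge from $(s',i)$ and one from $(s',i+1)$. Call this diagram $B_T$. Its heights are constant on each level.

If $T$ has an infinite branch $\alpha$, the vertices $(\alpha|_n,1)$ form an odometer that receives no other edges, so $N(B_T)\ge1$. Suppose that $T$ has no infinite branch and that $\mu$ is ergodic. The first coordinates of the vertices of a path determine a point of $\N^{\N}$. This point is a tail invariant function of the path, so it is $\mu$-a.e.\ equal to some $\alpha$. Choose $n$ with $\alpha|_n\notin T$. For all $w\in V_n$ and $m>n$, the relation $q_\mu^{(n)}=q_\mu^{(m)}G_{m,n}$ gives
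\[
q_\mu^{(n)}(w)\le2^{n-m}\max_j\binom{m-n}{j}.
\]
The right side tends to $0$ as $m\to\infty$, which is a contradiction. Thus $N(B_T)=0$ if and only if $T$ is well founded.

Attach $l$ disjoint dyadic odometers to the root. The new diagram depends on $T$ in a Borel way. It has exactly $l$ ergodic measures if $T$ is well founded, and more than $l$ otherwise. The set of well founded trees is not analytic \cite[Theorem 27.1]{Kec95}, and (2) follows.
\end{proof}

Hence Theorem \ref{main1} has no analogue for $l=\aleph_0$, and the criterion of unique ergodicity in \cite[Theorem 3.1]{BKK19} has no analogue for generalized diagrams. For such diagrams, neither the supremum over subdiagrams in Theorem \ref{thm:formula} nor the choice of vectors in Theorem \ref{main3} can be replaced by a Borel expression in the matrix entries.

\end{document}
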